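\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\D}{{\mathcal D}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Multiplicative Jensen's formula via Gram determinants]{Gram determinants and an elementary proof of the multiplicative Jensen's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the multiplicative Jensen's formula of Ge, Jitomirskaya, You and Zhou, for all irrational frequencies and all analytic potentials. For trigonometric polynomials, the formula comes from computing the growth rate of a Gram determinant for the operator and for its Aubry dual. The analytic case follows by a limit, which we justify by a short Fourier argument. The proof uses no Green's functions, rational approximation or global theory, and it assumes no continuity theorem for Lyapunov exponents. Its only input from dynamics is the multiplicative ergodic theorem.
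\end{abstract}

\maketitle

\section{Introduction}

\subsection{Multiplicative Jensen's formula}

By Jensen's formula, the mean of $\ln|f|$ over the circle $|z|=e^t$, for $f$ holomorphic, is a convex piecewise affine function of $t$. Its slope increases by one for each zero that the circle crosses. Ge, Jitomirskaya, You and Zhou \cite{GJYZ} found the corresponding statement for products of Schr\"odinger transfer matrices. There the zeros are replaced by the Lyapunov exponents of the Aubry dual.

Throughout, $\T=\R/\Z$, $\alpha\in\R\setminus\Q$ and $t^+=\max(t,0)$. Let $V(x)=\sum_kV_ke^{2\pi ikx}$ be holomorphic in $|\Im x|<h$. If $V$ is also real on $\R$, we write $V\in C^\omega_h(\T,\R)$. For $|\e|<h$ consider the operator on $\ell^2(\Z)$
\begin{equation}\label{H}
(H^\e_xu)(n)=u(n+1)+u(n-1)+V(x+i\e+n\alpha)u(n).
\end{equation}
Its complexified Lyapunov exponent at energy $E$ is
$$
L_\e(E)=\lim_{n\to\infty}\frac1n\int_\T\ln\|A_E(x+i\e+(n-1)\alpha)\cdots A_E(x+i\e)\|\,dx,\qquad
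A_E=\begin{pmatrix}E-V&-1\\1&0\end{pmatrix}.
$$
If $V$ is a trigonometric polynomial of degree $d\geq1$, the Aubry dual of \eqref{H} is
\begin{equation}\label{Hhat}
(\widehat H^\e_xu)(n)=\sum_{k=-d}^de^{-2\pi k\e}V_k\,u(n+k)+2\cos2\pi(x+n\alpha)\,u(n).
\end{equation}
The equation $\widehat H^0_xu=Eu$ defines a $2d$-dimensional cocycle $(\alpha,\widehat A_E)$; see Section \ref{finite}. For real $V$ and $E$ its Lyapunov exponents are $\pm\hat L^d_i(E)$, where $0\le\hat L^d_1(E)\le\dots\le\hat L^d_d(E)$. This symmetry is well known, and it also falls out of the proof below.

The following two statements are the main theorems of \cite{GJYZ}.

\begin{Theorem}\label{trig}
Let $\alpha\in\R\setminus\Q$ and let $V$ be a real trigonometric polynomial of degree $d$. For all $E,\e\in\R$,
$$
L_\e(E)=L_0(E)-\sum_{\{i:\hat L^d_i(E)<2\pi|\e|\}}\hat L^d_i(E)+2\pi|\e|\,\#\{i:\hat L^d_i(E)<2\pi|\e|\}.
$$
\end{Theorem}

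For general $V$, let $\hat L^d_i(E)$ denote the dual exponents of the truncation $V^d(x)=\sum_{|k|\le d}V_ke^{2\pi ikx}$. We put $\hat L^d_i(E)=+\infty$ for $i>\deg V^d$.

\begin{Theorem}[Multiplicative Jensen's formula]\label{analytic}
Let $\alpha\in\R\setminus\Q$, $V\in C^\omega_h(\T,\R)$ and $E\in\R$. There is $m=m(E)\in\{0,1,\dots,\infty\}$ such that the limits
$$
\hat L_i(E)=\lim_{d\to\infty}\hat L^d_i(E)\in[0,2\pi h)
$$
exist for all positive integers $i\le m$, while $\liminf_{d\to\infty}\hat L^d_i(E)\ge2\pi h$ for $i>m$. For $|\e|<h$,
$$
L_\e(E)=L_0(E)-\sum_{\{i:\hat L_i(E)<2\pi|\e|\}}\hat L_i(E)+2\pi|\e|\,\#\{i:\hat L_i(E)<2\pi|\e|\},
$$
and the sum is finite. If $V$ is holomorphic in a wider strip, then $m<\infty$.
\end{Theorem}

\begin{Remark}
As in \cite{GJYZ}, $m$ counts the turning points of $L_\e(E)$ in $[0,h)$ with multiplicity. Theorem \ref{analytic} contains Avila's quantization of the acceleration \cite{Avila} for these cocycles, which is therefore a consequence of our proof and not an input. The domination results of \cite{GJYZ} for the dual cocycle are neither used nor reproved here.
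\end{Remark}

\subsection{Aubry duality and earlier proofs}

At $\e=0$, the Thouless formula and the invariance of the density of states under duality relate $L_0(E)$ to the dual exponents. This is due to Aubry--Andr\'e \cite{AA} and Avron--Simon \cite{AS} for the almost Mathieu operator, and to Haro--Puig \cite{HP} for trigonometric polynomials. For $\e\ne0$ the operators are not self-adjoint, and that argument no longer applies.

The proof in \cite{GJYZ} works with averaged Green's functions instead. It requires dominated splittings of the dual cocycle, a Johnson--Moser formula for each block of the splitting, and the global theory of \cite{Avila,AJS}. Han and Schlag \cite[Section 6]{HS} gave a second proof of Theorem \ref{trig}, the simplest that we know. They treat rational frequencies by the finite Fourier transform, a Chambers-type formula and the classical Jensen's formula. They then pass to irrational $\alpha$ by the continuity in the frequency of the Lyapunov exponents, including those of the $2d$-dimensional dual cocycle. That continuity is a substantial theorem of Avila, Jitomirskaya and Sadel \cite{AJS}. The deduction of Theorem \ref{analytic} in \cite{GJYZ} relies on the global theory once more.

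We work at the given frequency and need none of these results. The proof of Theorem \ref{trig} is linear algebra together with the spectral theorem and Oseledets' theorem. Theorem \ref{analytic} needs two more short lemmas.

Section \ref{ideas} explains the method and its sources, and Section \ref{pre} fixes notation. Section \ref{det} treats determinants of finite-range operators. Theorems \ref{trig} and \ref{analytic} are proved in Sections \ref{sectrig} and \ref{secan}. The convergence statement used in Section \ref{secan} is proved in Section \ref{seccont}.

\section{The approach}\label{ideas}

Let $K$ be $H^\e-E$ or $\widehat H^\e-E$. Although $K$ is not self-adjoint, $KK^*$ is. Take $n$ consecutive rows of $K$, without truncating the columns. Their Gram matrix is exactly an $n\times n$ block of $KK^*$. The proof has three ingredients.

\begin{enumerate}
\item \emph{The Gram determinant, computed in two ways} (Proposition \ref{key}). Its growth rate is the logarithmic integral of the density of states of $KK^*$. It is also, up to an explicit factor, the Gram determinant of a basis of solutions of $Ku=0$, so its growth rate is given by the positive Lyapunov exponents. All matrices involved are positive definite, so there are no cancellations to control.

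\item \emph{Duality for $KK^*$} (Lemma \ref{dual}). The density of states of $KK^*$ is the same for the two choices of $K$, because the moments agree.

\item \emph{Convergence of the exponents of the truncations} (Proposition \ref{cont}). After averaging over $\e$, the Fourier coefficients of a bounded subharmonic function are $O(k^{-2})$. This gives uniform control of the transfer matrices on almost every horizontal line, and convexity takes care of the other lines.
\end{enumerate}

Several of these ideas have precedents. The logarithmic integral in (1) is the logarithm of the Fuglede--Kadison determinant \cite{FK} of $K$. Its expression through Lyapunov exponents is a case of a theorem of Deninger \cite{Den}, which extends work of Lind and Schmidt and is proved there using results of Dykema and Schultz on Brown measures. We prove the case we need directly. Lemma \ref{szego} is a Szeg\H{o} limit theorem of the kind proved for amenable groups by Li and Thom \cite[Theorem 1.4]{LT}. Step (2) is the familiar algebraic form of Aubry duality (compare \cite{MZ}), applied to $KK^*$.

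The statement in (3) is a case of the continuity theorem in \cite{BJ,AJS}. The plan of selecting good lines and then using convexity is that of \cite{AJS}. We replace the Brownian motion argument used there by a Fourier estimate, a variant of the method of Bourgain and Goldstein \cite{BG}. Lemma \ref{twoscale} is a simple form of the avalanche principle of Goldstein and Schlag \cite{GS}.

Our contribution is the observation that (1) and (2) give the multiplicative Jensen's formula at once, together with the short proofs of (1) and (3).

\section{Preliminaries}\label{pre}

\subsection{Complex one-frequency cocycles}

For continuous $A:\T\to{\rm GL}_r(\C)$, put $A_0=I$ and $A_n(x)=A(x+(n-1)\alpha)\cdots A(x)$. Let $\sigma_1\ge\dots\ge\sigma_r$ denote singular values. The Lyapunov exponents of $(\alpha,A)$ are
$$
\gamma_j=\lim_{n\to\infty}\frac1n\int_\T\ln\sigma_j(A_n(x))\,dx,\qquad 1\le j\le r.
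$$
We write $L(A)=\gamma_1$. By subadditivity, for any submultiplicative matrix norm,
\begin{equation}\label{inf}
L(A)=\lim_{n\to\infty}\frac1n\int_\T\ln\|A_n(x)\|\,dx=\inf_{n\geq 1}\frac1n\int_\T\ln\|A_n(x)\|\,dx.
\end{equation}

\begin{Theorem}[Oseledets \cite{Os}, see also \cite{Ru}]\label{os}
For almost every $x$ there is a basis $v_1,\dots,v_r$ of $\C^r$ such that
$$
\lim_{n\to\infty}\frac1n\ln|A_n(x)v_j|=\lim_{n\to\infty}\frac1n\ln\sigma_j(A_n(x))=\gamma_j,\qquad1\le j\le r.
$$
\end{Theorem}

\subsection{Finite-range quasiperiodic operators}\label{finite}

Let $d\ge1$, let $a_{-d},\dots,a_d\in\C$ with $a_da_{-d}\ne0$, and let $b:\T\to\C$ be continuous. Define $K=(K_x)_{x\in\T}$ on $\ell^2(\Z)$ by
\begin{equation}\label{K}
(K_xu)(n)=\sum_{k=-d}^da_ku(n+k)+b(x+n\alpha)u(n).
\end{equation}
For a sequence $u$ write $\vec u_n=(u(n+d-1),\dots,u(n-d))^T\in\C^{2d}$. Solving $(K_xu)(n)=0$ for $u(n+d)$ gives
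$$
\vec u_{n+1}=A(x+n\alpha)\vec u_n,
$$
where $A:\T\to{\rm GL}_{2d}(\C)$ is a continuous companion matrix. We call $(\alpha,A)$ the cocycle of $K$. For $K=H^\e-E$, the matrix is $A_E(\cdot+i\e)$. For $K=\widehat H^0-E$, it is by definition $\widehat A_E$.

Put $B_x=K_xK_x^*$, and fix $R$ with $0\le B_x\le R$ for all $x$. Let $\mu_K$ be the probability measure on $[0,R]$ defined by
\begin{equation}\label{mu}
\int f\,d\mu_K=\int_\T\langle\delta_j,f(B_x)\delta_j\rangle\,dx,\qquad f\in C([0,R]).
\end{equation}
The right side does not depend on $j\in\Z$, since the shift conjugates $B_x$ to $B_{x+\alpha}$. Finally, set
$$
\D(K)=\frac12\int\ln s\,d\mu_K(s)\in[-\infty,\infty).
$$

\section{Determinants of finite-range operators}\label{det}

\begin{Proposition}\label{key}
Let $K$ be as in \eqref{K}, and let $\gamma_1,\dots,\gamma_{2d}$ be the Lyapunov exponents of its cocycle. Then
$$
\D(K)=\ln|a_d|+\sum_{j=1}^{2d}\gamma_j^+.
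$$
\end{Proposition}

Let $G_n(x)=(\langle\delta_i,B_x\delta_j\rangle)_{0\le i,j<n}$ be the Gram matrix of the rows $0,\dots,n-1$ of $K_x$, and let
$$
g_n=\frac1{2n}\int_\T\ln\det G_n(x)\,dx.
$$
The proposition follows from the next two lemmas, each of which computes $\lim g_n$.

\subsection{The Gram determinant and the density of states}

\begin{Lemma}\label{szego}
$\lim_{n\to\infty}g_n=\D(K)$.
\end{Lemma}

\begin{proof}
The operator $B_x$ has range $2d$. Hence, for fixed $p$, the diagonal entries of $G_n(x)^p$ and $B_x^p$ agree at all but at most $4dp$ of the sites $0,\dots,n-1$. All these entries lie in $[0,R^p]$. So
$$
\frac1n\int_\T\tr f(G_n(x))\,dx\longrightarrow\int f\,d\mu_K
$$
for polynomials $f$, and then for all $f\in C([0,R])$ by uniform approximation. Take $f(s)=\ln(s+\eta)$ with $\eta>0$. Since $\ln\det G_n\le\tr f(G_n)$, we get $\limsup2g_n\le\int f\,d\mu_K$. Letting $\eta\downarrow0$ gives $\limsup g_n\le\D(K)$.

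Conversely, let $e_1,\dots,e_n$ be an orthonormal eigenbasis of $G_n(x)$, regarded as vectors in $\ell^2(\Z)$ supported in $[0,n-1]$. The eigenvalues of $G_n(x)$ are $\langle e_j,B_xe_j\rangle$. The same function $f$ is concave, so Jensen's inequality for the spectral measure of $e_j$ gives
$$
\sum_{j=0}^{n-1}\langle\delta_j,f(B_x)\delta_j\rangle=\sum_{j=1}^n\langle e_j,f(B_x)e_j\rangle
\le\sum_{j=1}^nf(\langle e_j,B_xe_j\rangle)=\ln\det(G_n(x)+\eta).
$$
Integrate in $x$, use \eqref{mu}, and let $\eta\downarrow0$. By monotone convergence, $\D(K)\le g_n$ for every $n$.
\end{proof}

\subsection{The Gram determinant and the Lyapunov exponents}

\begin{Lemma}\label{gram}
$\lim_{n\to\infty}g_n=\ln|a_d|+\sum_{j=1}^{2d}\gamma_j^+$.
\end{Lemma}

\begin{proof}
The rows $0,\dots,n-1$ of $K_x$ are supported in the columns $-d,\dots,n+d-1$. Let $Y$ be the $n\times2d$ block formed by the columns $d-1,\dots,-d$. Let $X$ be the $n\times n$ block formed by the columns $d,\dots,n+d-1$. Then $X$ is triangular with $a_d$ on the diagonal, and $G_n=XX^*+YY^*$. Put $Z=X^{-1}Y$. Since $\det(I_n+ZZ^*)=\det(I_{2d}+Z^*Z)$,
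\begin{equation}\label{sylv}
\det G_n=|a_d|^{2n}\det Q_n,\qquad Q_n:=I_{2d}+Z^*Z.
\end{equation}

Given $v\in\C^{2d}$, let $u$ be the formal solution of $K_xu=0$ with $\vec u_0=v$. The rows $0,\dots,n-1$ of this equation say that $(u(d),\dots,u(n+d-1))^T=-Zv$. Therefore
$$
\langle v,Q_nv\rangle=\sum_{l=-d}^{n+d-1}|u(l)|^2.
$$
The vectors $\vec u_k=A_k(x)v$, $0\le k\le n$, consist of terms $u(l)$ from this range, and together they contain all of them. It follows that
\begin{equation}\label{sandwich}
\tfrac12\,(I+A_n^*A_n)\le Q_n\le\sum_{k=0}^nA_k^*A_k.
\end{equation}

Now take $x$ and $v_1,\dots,v_{2d}$ as in Theorem \ref{os}, and let $F$ be the matrix with columns $v_j$. The left inequality in \eqref{sandwich} gives
$$
\det Q_n\ge2^{-2d}\prod_{j=1}^{2d}\big(1+\sigma_j(A_n)^2\big)=\exp\Big(2n\sum_j\gamma_j^++o(n)\Big).
$$
The right inequality, with Hadamard's inequality for the positive matrix $F^*Q_nF$, gives
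$$
|\det F|^2\det Q_n\le\prod_{j=1}^{2d}\langle v_j,Q_nv_j\rangle\le\prod_{j=1}^{2d}\sum_{k=0}^n|A_kv_j|^2=\exp\Big(2n\sum_j\gamma_j^++o(n)\Big).
$$
Thus $\frac1{2n}\ln\det Q_n(x)\to\sum_j\gamma_j^+$ for almost every $x$. By \eqref{sandwich}, these functions are bounded uniformly in $n$ and $x$. Dominated convergence and \eqref{sylv} finish the proof.
\end{proof}

\subsection{Aubry duality}

\begin{Lemma}\label{dual}
Let $V(x)=\sum_{|k|\le d}V_ke^{2\pi ikx}$ with $d\geq1$ and $V_dV_{-d}\ne0$. For all $E\in\C$ and $\e\in\R$,
$$
\D(H^\e-E)=\D(\widehat H^\e-E).
$$
\end{Lemma}

\begin{proof}
For unitary operators $U_1,U_2$ with $U_1U_2=e^{2\pi i\alpha}U_2U_1$, put
$$
K=U_1+U_1^{-1}+\sum_{k=-d}^de^{-2\pi k\e}V_kU_2^k-E.
$$
Using only $U_i^*=U_i^{-1}$ and the commutation relation, expand $(KK^*)^p$ as a finite sum $\sum_{j,k}c_{jk}U_1^jU_2^k$. The coefficients $c_{jk}$ so obtained do not depend on the pair $(U_1,U_2)$.

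Let $(Su)(n)=u(n+1)$ and $(W_xu)(n)=e^{2\pi i(x+n\alpha)}u(n)$. The pairs $(S,W_x)$ and $(W_x^{-1},S)$ both satisfy the commutation relation. They give $K=H^\e_x-E$ and $K=\widehat H^\e_x-E$, respectively. For both pairs, $\int_\T\langle\delta_0,U_1^jU_2^k\delta_0\rangle\,dx$ equals $1$ if $j=k=0$ and vanishes otherwise. So the $p$-th moment of $\mu_K$ is $c_{00}$ in both cases. The two measures have compact support, hence they are equal.
\end{proof}

\section{The trigonometric polynomial case: Proof of Theorem \ref{trig}}\label{sectrig}

We first prove a version that allows complex potentials and energies. For real $V$ it is the non-self-adjoint Haro--Puig formula of \cite{GJYZ,HS}.

\begin{Theorem}\label{complex}
Let $V$ be as in Lemma \ref{dual}, let $E\in\C$, and let $\gamma_1,\dots,\gamma_{2d}$ be the Lyapunov exponents of $(\alpha,\widehat A_E)$. For every $\e\in\R$,
\begin{equation}\label{main}
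L_\e(E)=\ln|V_d|-2\pi d\e+\sum_{j=1}^{2d}(\gamma_j+2\pi\e)^+.
\end{equation}
\end{Theorem}

\begin{proof}
The operator $H^\e-E$ has leading coefficient $1$, and its cocycle has exponents $\pm L_\e(E)$, with $L_\e(E)\geq0$. By Proposition \ref{key}, $\D(H^\e-E)=L_\e(E)$.

The operator $\widehat H^\e-E$ has leading coefficient $e^{-2\pi d\e}V_d$. A sequence $u(n)$ solves $\widehat H^0_xu=Eu$ if and only if $w(n)=e^{2\pi n\e}u(n)$ solves $\widehat H^\e_xw=Ew$. So the cocycle of $\widehat H^\e-E$ is conjugate to $e^{2\pi\e}\widehat A_E$ by a constant diagonal matrix, and its exponents are $\gamma_j+2\pi\e$. By Proposition \ref{key}, $\D(\widehat H^\e-E)$ is the right side of \eqref{main}. Now apply Lemma \ref{dual}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trig}]
If $V$ is constant, there is nothing to prove. Otherwise apply \eqref{main} and put $t=2\pi\e$. Since $V$ and $E$ are real, $A_E(x-i\e)=\overline{A_E(x+i\e)}$, so $L_\e(E)$ is even in $t$. By \eqref{main}, its second distributional derivative in $t$ is the sum of the unit masses at the points $-\gamma_j$. Hence the $\gamma_j$ are symmetric about $0$ with multiplicity, and they can be listed as $\pm\hat L^d_i(E)$, $1\le i\le d$.

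For $\lambda\ge0$ we have $(t+\lambda)^++(t-\lambda)^+-t=\lambda+(|t|-\lambda)^+$. Grouping the terms of \eqref{main} in pairs and subtracting the value at $\e=0$, we obtain
\begin{equation}\label{plus}
L_\e(E)-L_0(E)=\sum_{i=1}^d\big(2\pi|\e|-\hat L^d_i(E)\big)^+.
\end{equation}
This is the required formula.
\end{proof}

\section{The analytic case: Proof of Theorem \ref{analytic}}\label{secan}

We need the following fact, whose proof is given in Section \ref{seccont}.

\begin{Proposition}\label{cont}
Let $A$ and $A^d$, $d\ge1$, be $1$-periodic holomorphic maps from $\{|\Im z|<h\}$ to ${\rm SL}_2(\C)$, and suppose that $A^d\to A$ locally uniformly. Then $y\mapsto L(A(\cdot+iy))$ is convex, and
$$
\lim_{d\to\infty}L(A^d(\cdot+iy))=L(A(\cdot+iy))\qquad\text{for every }|y|<h.
$$
\end{Proposition}

\begin{proof}[Proof of Theorem \ref{analytic}]
For $0\le t<2\pi h$ let $f(t)=L_{t/2\pi}(E)-L_0(E)$, and let $f_d$ be the same function for the potential $V^d$. Since $V^d\to V$ locally uniformly in the strip, Proposition \ref{cont} gives $f_d\to f$ pointwise. Put $\lambda^d_i=\min(\hat L^d_i(E),2\pi h)$, which is nondecreasing in $i$. By \eqref{plus},
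$$
f_d(t)=\sum_{i\ge1}(t-\lambda^d_i)^+.
$$
If $t<t'<2\pi h$, then $\#\{i:\lambda^d_i\le t\}\le f_d(t')/(t'-t)$. So for each $t<2\pi h$, this number is bounded independently of $d$.

By a diagonal argument, every subsequence of $d$'s has a further subsequence along which $\lambda^d_i\to\lambda_i\in[0,2\pi h]$ for all $i$. The bound just proved lets us pass to the limit:
\begin{equation}\label{limit}
f(t)=\sum_{i\ge1}(t-\lambda_i)^+,\qquad0\le t<2\pi h,
\end{equation}
with finitely many $\lambda_i$ in each compact subinterval of $[0,2\pi h)$. The right derivative of $f$ at $t$ is therefore $\#\{i:\lambda_i\le t\}$. These numbers determine the nondecreasing sequence $(\lambda_i)$. So the limit does not depend on the subsequence, and $\lambda^d_i\to\lambda_i$ along the full sequence.

Take $m=\#\{i:\lambda_i<2\pi h\}$ and $\hat L_i(E)=\lambda_i$ for $i\le m$. The statements about limits follow. Since $L_\e(E)$ is even in $\e$, \eqref{limit} is the required formula. If $V$ is holomorphic in a wider strip, then $f$ is finite and convex beyond $2\pi h$. Its slopes on $[0,2\pi h)$ are then bounded, so $m<\infty$.
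\end{proof}

\section{Proof of Proposition \ref{cont}}\label{seccont}

In this section $\|\cdot\|$ is the Hilbert--Schmidt norm. It is submultiplicative, and $\|Y^{-1}\|=\|Y\|\ge\|I\|=\sqrt2$ for $Y\in{\rm SL}_2(\C)$.

\subsection{A lower bound from two scales}

\begin{Lemma}\label{twoscale}
For continuous $B:\T\to{\rm SL}_2(\C)$ and $n\ge1$,
$$
L(B)\ge\Lambda_n(B):=\frac1n\ln\frac{\min_x\|B_{2n}(x)\|}{2\max_x\|B_n(x)\|}.
$$
\end{Lemma}

\begin{proof}
Let $X,Y,Z\in{\rm SL}_2(\C)$ and $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Since $\det Y=1$, we have $Y_{pl}Y_{kq}-Y_{pq}Y_{kl}=J_{pk}J_{lq}$ for all indices. Multiplying by $X_{ip}Z_{qj}$ and summing over $p,q$ gives
$$
(XY)_{il}(YZ)_{kj}=(XYZ)_{ij}Y_{kl}+(XJ)_{ik}(JZ)_{lj}.
$$
Taking the $\ell^2$ norm in $(i,j,k,l)$, we get
\begin{equation}\label{three}
\|XY\|\,\|YZ\|\le\|XYZ\|\,\|Y\|+\|X\|\,\|Z\|.
\end{equation}

Put $\lambda=e^{n\Lambda_n(B)}$. As $L(B)\ge0$, we may assume $\lambda\ge1$. Fix $x$ and let $p_k=\|B_{kn}(x)\|$. For $k\ge1$, apply \eqref{three} to
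$$
X=B_n(x+kn\alpha),\qquad Y=B_n(x+(k-1)n\alpha),\qquad Z=B_{(k-1)n}(x).
$$
This yields $2\lambda p_k\le p_{k+1}+p_{k-1}$. Since $p_1\ge p_0$, induction gives $p_{k+1}\ge(2\lambda-1)p_k\ge\lambda p_k$. Hence $\|B_{kn}(x)\|\ge\lambda^{k-1}$ for all $x$ and $k\geq1$, and $L(B)\ge\frac1n\ln\lambda$.
\end{proof}

\subsection{Uniformity on almost every line}

Let $A$ be as in Proposition \ref{cont}, and put
$$
u_n(z)=\frac1n\ln\|A_n(z)\|,\qquad c_{n,k}(y)=\int_\T u_n(x+iy)e^{-2\pi ikx}\,dx.
$$
The function $u_n$ is smooth and subharmonic, because $\|A_n\|^2$ is a nonvanishing sum of squared moduli of holomorphic functions. From
$$
c_{n,k}''(y)-(2\pi k)^2c_{n,k}(y)=\int_\T\Delta u_n(x+iy)\,e^{-2\pi ikx}\,dx
$$
and $\Delta u_n\ge0$, we obtain
\begin{equation}\label{ode}
\big|c_{n,k}''-(2\pi k)^2c_{n,k}\big|\le c_{n,0}''.
\end{equation}
In particular, $c_{n,0}$ is convex, and so is its limit $L(A(\cdot+iy))$.

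\begin{Lemma}\label{lines}
Let $r_n(y)=\max_x|u_n(x+iy)-c_{n,0}(y)|$. Then $r_n\to0$ in $L^1_{\rm loc}(-h,h)$.
\end{Lemma}

\begin{proof}
Let $\chi\ge0$ be smooth with compact support in $(-h,h)$. Let $C$ be the maximum of $\ln\|A(x+iy)\|$ for $x\in\T$ and $y\in\operatorname{supp}\chi$. On this set $0\le u_n\le C$. The identity $A_n(z+\alpha)A(z)=A(z+n\alpha)A_n(z)$ shows that $|u_n(z+\alpha)-u_n(z)|\le2C/n$ there. Therefore
\begin{equation}\label{small}
|c_{n,k}(y)|\le\frac{2C}{n\,|e^{2\pi ik\alpha}-1|},\qquad k\ne0,\quad y\in\operatorname{supp}\chi.
\end{equation}

Next, write $c=c_{n,k}$ and $\rho=(|c|^2+\eta^2)^{1/2}$ with $\eta>0$. We have $\rho\rho''+(\rho')^2=|c'|^2+\Re(\bar cc'')$ and $|\rho'|\le|c'|$. Together with \eqref{ode}, this gives
$$
\rho''\ge\frac{\Re(\bar cc'')}{\rho}\ge(2\pi k)^2\frac{|c|^2}{\rho}-c_{n,0}''.
$$
Multiply by $\chi$, integrate by parts twice, and let $\eta\downarrow0$. We get
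\begin{equation}\label{decay}
(2\pi k)^2\int\chi\,|c_{n,k}|\,dy\le\int\chi''\,\big(|c_{n,k}|+c_{n,0}\big)\,dy\le2C\int|\chi''|\,dy.
\end{equation}

Since $u_n$ is smooth, it is the sum of its Fourier series, so
$$
\int\chi\,r_n\,dy\le\sum_{k\ne0}\int\chi\,|c_{n,k}|\,dy.
$$
Each term tends to $0$ by \eqref{small}, and is $O(k^{-2})$ uniformly in $n$ by \eqref{decay}. Hence the sum tends to $0$.
\end{proof}

\subsection{Completion of the proof}

Write $\ell(y)=L(A(\cdot+iy))$ and $\ell_d(y)=L(A^d(\cdot+iy))$. These functions are finite and convex on $(-h,h)$. By \eqref{inf}, $\limsup_d\ell_d(y)\le\ell(y)$ for every $y$.

For fixed $n$, the quantity $\Lambda_n(B)$ is continuous in $B$ in the uniform norm. So Lemma \ref{twoscale} gives, for every $n$ and $y$,
$$
\liminf_{d\to\infty}\ell_d(y)\ge\Lambda_n(A(\cdot+iy))\ge2c_{2n,0}(y)-c_{n,0}(y)-2r_{2n}(y)-r_n(y)-\frac{\ln2}n.
$$
Here $2c_{2n,0}(y)-c_{n,0}(y)\to\ell(y)$. By Lemma \ref{lines} and Fatou's lemma, $\liminf_n(2r_{2n}(y)+r_n(y))=0$ for almost every $y$. Thus $\ell_d\to\ell$ on a dense subset of $(-h,h)$.

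Finally, let $y$ be arbitrary, and choose $y_1<y_2<y<y_3$ with $y_1,y_2,y_3$ in this dense subset. By convexity,
$$
\ell_d(y_2)+\frac{y-y_2}{y_2-y_1}\big(\ell_d(y_2)-\ell_d(y_1)\big)\le\ell_d(y)\le\max\big(\ell_d(y_2),\ell_d(y_3)\big).
$$
Let $d\to\infty$, and then let $y_2\uparrow y$ and $y_3\downarrow y$. Since $\ell$ is continuous, $\ell_d(y)\to\ell(y)$. \qed

\begin{thebibliography}{99}

\bibitem{AA} S. Aubry and G. Andr\'e, Analyticity breaking and Anderson localization in incommensurate lattices, Ann. Israel Phys. Soc. 3 (1980), 133--164.

\bibitem{Avila} A. Avila, Global theory of one-frequency Schr\"odinger operators, Acta Math. 215 (2015), 1--54.

\bibitem{AJS} A. Avila, S. Jitomirskaya and C. Sadel, Complex one-frequency cocycles, J. Eur. Math. Soc. 16 (2014), 1915--1935.

\bibitem{AS} J. Avron and B. Simon, Almost periodic Schr\"odinger operators II. The integrated density of states, Duke Math. J. 50 (1983), 369--391.

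\bibitem{BG} J. Bourgain and M. Goldstein, On nonperturbative localization with quasi-periodic potential, Ann. of Math. 152 (2000), 835--879.

\bibitem{BJ} J. Bourgain and S. Jitomirskaya, Continuity of the Lyapunov exponent for quasiperiodic operators with analytic potential, J. Stat. Phys. 108 (2002), 1203--1218.

\bibitem{Den} C. Deninger, Determinants on von Neumann algebras, Mahler measures and Ljapunov exponents, J. Reine Angew. Math. 651 (2011), 165--185.

\bibitem{FK} B. Fuglede and R. Kadison, Determinant theory in finite factors, Ann. of Math. 55 (1952), 520--530.

\bibitem{GJYZ} L. Ge, S. Jitomirskaya, J. You and Q. Zhou, Multiplicative Jensen's formula and quantitative global theory of one-frequency Schr\"odinger operators, arXiv:2306.16387.

\bibitem{GS} M. Goldstein and W. Schlag, H\"older continuity of the integrated density of states for quasi-periodic Schr\"odinger equations and averages of shifts of subharmonic functions, Ann. of Math. 154 (2001), 155--203.

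\bibitem{HS} R. Han and W. Schlag, Non-perturbative localization on the strip and Avila's almost reducibility conjecture, arXiv:2306.15122.

\bibitem{HP} A. Haro and J. Puig, A Thouless formula and Aubry duality for long-range Schr\"odinger skew-products, Nonlinearity 26 (2013), 1163--1187.

\bibitem{LT} H. Li and A. Thom, Entropy, determinants, and $L^2$-torsion, J. Amer. Math. Soc. 27 (2014), 239--292.

\bibitem{MZ} V. Mandelshtam and S. Zhitomirskaya, 1D-quasiperiodic operators. Latent symmetries, Comm. Math. Phys. 139 (1991), 589--604.

\bibitem{Os} V. Oseledets, A multiplicative ergodic theorem. Lyapunov characteristic numbers for dynamical systems, Trans. Moscow Math. Soc. 19 (1968), 197--231.

\bibitem{Ru} D. Ruelle, Ergodic theory of differentiable dynamical systems, Publ. Math. IH\'ES 50 (1979), 27--58.

\end{thebibliography}

\end{document}
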